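\documentclass[aps,pra,reprint,amsmath,amssymb,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{fact}{Fact}
\newcommand{\Minc}{\mathcal{M}_{\mathrm{inc}}}
\newcommand{\Mval}{\mathcal{M}_{\mathrm{val}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\trunc}{\operatorname{trunc}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Less Than One Sweep per Gate: State-Vector Simulation of Arbitrary Hybrid Quantum Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
State-vector simulators, from graphical toolkits such as QuVI to high-performance codes, spend $\Theta(2^n)$ operations on a generic gate of an $n$-qubit circuit. Recent algorithms for Kronecker products lower this cost for wide layers of independent gates, but they do not help when each gate depends on the one before it. This paper presents a simulator that needs asymptotically less than one sweep through the state vector per gate on every circuit. It supports arbitrary one- and two-qubit gates under any controls, mid-circuit measurement, and online classical feed-forward. On a word RAM with $\Theta(n)$-bit words, $m\ge\log n$ instructions take time $O(m2^n/(\log n)^{1/2-\varepsilon})$ with exponentially small error, for every $\varepsilon>0$. For polynomial-size circuits and polynomially small error, the time falls to $O(m2^n(\log n)^{1/2+\varepsilon}/n)$. The method reduces $\Theta(\log n)$ consecutive instructions to table lookups and a constant number of passes of small Walsh--Hadamard transforms over $\F_3$. The bounds are proved for the worst case. They are asymptotic, and no practical speedup is claimed.
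\end{abstract}

\maketitle

\section{Introduction}

State-vector simulation is the standard way to run a quantum circuit that has no special structure. The $N=2^n$ amplitudes are kept in memory and updated as the gates arrive. A recent example is Vefadar's LabVIEW toolkit QuVI \cite{quvi}. Its engine applies single-qubit and SWAP gates under arbitrary control masks by a parallel per-element rule, and its circuits may contain measurements, loops and classical branches. Each gate costs one sweep through the vector, so $m$ gates cost $\Theta(m2^n)$ operations.

High-performance simulators reduce memory traffic by gate fusion, qubit reordering and cache blocking \cite{qhipster,haner,wang}. However, direct multiplication by a fused $k$-qubit matrix costs $2^k$ operations per amplitude, so on generic circuits the arithmetic shrinks by at most a constant factor. Tensor networks \cite{markov} and Clifford frames \cite{clifft} save much more, but only on circuits with suitable structure.

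Algebraic algorithms now offer a second route. Following OpenAI's power saving for the Fourier transform \cite{oai1}, the Walsh--Hadamard transform on $k$ bits was shown to need $\Omega(2^k\sqrt k)$ linear operations and to be computable with $O(2^kk^{1/2+\varepsilon})$ \cite{oai2}. Alman removed the $\varepsilon$, and Ye determined the depth--size tradeoff (see \cite{ye}, Sec.~14.3). By the Euler decomposition, a layer of $k$ single-qubit gates on distinct qubits therefore costs $O(N\sqrt k)$ arithmetic operations. This gives nothing when every layer holds one gate. Alman's batch method applies a general $k$-qubit matrix with $O(k)$ operations per amplitude in a relaxed model (\cite{ye}, Lemma~15.2), which only matches the cost of $k$ separate gates.

Table lookup \cite{four} is a third route. Alman used it to speed up Kronecker powers over finite fields in a bit-operation model \cite{alman}. He observed that the gain disappears on a word RAM, because gathering the lookup keys is a transposition whose usual cost cancels the saving \cite{bmm}.

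This work joins the second and third routes. A window of $\Theta(\log n)$ arbitrary instructions is fused into small dense blocks. Chinese remaindering makes each block product small enough for table lookup, at full precision. The required transposition is reduced to two Walsh--Hadamard transforms, where the algebraic saving applies. The sequential dependence among the gates thus ends up entirely inside the tables. To our knowledge, this is the first simulator whose amortized time per gate, on arbitrary circuits, is asymptotically below the time needed to read its own state vector.

Several ingredients are borrowed. Reduction to table size by Chinese remaindering is familiar from Kedlaya and Umans \cite{ku}. Transposition by row and column shuffles is standard \cite{catanzaro}, and Harvey and van der Hoeven reduced transposition to Fourier transforms and multiplication \cite{hvdh}. Li, Li and Liu used network coding to accelerate data movement in external memory \cite{lll}. Measurements are handled by a variant of the gate-by-gate sampler of Bravyi, Gosset and Liu \cite{bgl}. The contribution here is the reduction from arbitrary adaptive circuits, the dense-block kernel behind it, and the resulting bounds.

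\section{Simulator Architecture}

Logarithms are to base 2. Throughout, $c\ge1$ is a fixed integer and $n$ is sufficiently large in terms of $c$. For a nonzero vector $v$, write $\hat v=v/\|v\|$.

\subsection{Machine and Instruction Set}

The machine is a word RAM with $\Theta(n)$-bit words, which is the length needed to address the state vector. Integer arithmetic, shifts, bitwise operations, memory access and drawing a random bit take unit time. Operations on $O(n)$-bit integers therefore take $O(1)$ time. There are two kinds of instruction.

\begin{enumerate}
\item A \textbf{gate} $(T,G,\Minc,\Mval)$ applies a unitary $G$ to a set $T$ of at most two target qubits, on those indices $i$ with $(i\,\&\,\Minc)=\Mval$. The controls lie outside $T$. If $T$ is empty, $G$ is a phase. The entries of $G$ are available to $O(n)$ bits in $\poly(n)$ time.
\item A \textbf{measurement} measures one qubit in the computational basis.
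\end{enumerate}

The masks are those of Ref.~\cite{quvi}, and both of its kernels are special cases. A classical \emph{controller} chooses each instruction from the outcomes so far and stops after at most $m$ instructions. It is defined on all outcome strings, and its own running time is not counted. The register starts in $|0\cdots0\rangle$.

For a complete outcome history $h$, let $\Psi_h$ be the exact unnormalized final state, so that $h$ has probability $\|\Psi_h\|^2$. The simulator produces $h$ with some probability $\tilde P(h)$, together with a nonzero vector $a_h$ determined by $h$. Its error is
\begin{equation}
\Delta=\Bigl(\sum_h\bigl\|\tilde P(h)^{1/2}\,\hat a_h-\Psi_h\bigr\|^2\Bigr)^{1/2}.
\end{equation}
Without measurements, $\Delta$ is the Euclidean error of the final state. In general it also bounds the total variation distance between the simulated and true outcome distributions, by the Cauchy--Schwarz inequality.

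\begin{theorem}\label{thm}
Fix $\varepsilon>0$. Every controller with at most $m$ instructions, where $m\ge\log n$, can be simulated in $O(S)$ words of memory and worst-case time
\begin{equation}
O\!\left(\frac{mS}{(\log n)^{1/2-\varepsilon}}\right)
\end{equation}
in each of the following regimes:
\begin{itemize}
\item[(a)] $m\le2^{cn}$, $\ \Delta\le2^{-cn}$ and $S=2^n$;
\item[(b)] $m\le n^c$, $\ \Delta\le n^{-c}$ and $S=2^n(\log n)/n$.
\end{itemize}
The algorithm is uniform and answers each measurement before seeing the next instruction. At the end, any entry of $a_h$ can be read in $O(1)$ time.
\end{theorem}

In both regimes the stored vector occupies $\Theta(S)$ words. The factor $(\log n)^{1/2-\varepsilon}$ is thus gained in addition to any packing of low-precision numbers into words.

\subsection{State Management}

The parameters are
\begin{equation}
\begin{aligned}
k&=\lfloor\tfrac13\log n\rfloor, & g&=\lfloor n/4\rfloor,\\
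p&=(4c+2)n, & q&=\lceil2c\log n\rceil+4.
\end{aligned}
\end{equation}
The stored vector $a$ always satisfies $\frac14\le\|a\|\le1$. Its real and imaginary parts are multiples of $2^{-p}$. In regime (b) they also have at most $q$ significant bits, so an amplitude is a floating-point record of $\Theta(\log n)$ bits.

Let $\trunc$ round every real coordinate toward zero into this format. It does not increase the norm. For $\|v\|\le1$,
\begin{equation}\label{eq:rho}
\|\trunc(v)-v\|\le\rho:=\sqrt{2N}\,2^{-p}+2^{1-q}.
\end{equation}
Here and below, terms containing $q$ are absent in regime (a).

\subsection{Circuit Composition via Windows}

Incoming instructions are appended to a list, the \emph{window}, while $a$ stays unchanged. A measurement is appended as the projector onto its outcome. That projector has the form of a gate with $T=\emptyset$ and $G=0$, controlled on the opposite outcome.

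Let $Q$ be the union of the targets in the window. The window closes when it holds $g$ instructions, when $|Q|\ge k-1$, or when the controller stops. Hence $|Q|\le k$, and every window except the last holds at least $(k-1)/2$ instructions.

For an assignment $z$ to the qubits outside $Q$, the \emph{fiber} $a^z$ consists of the $2^{|Q|}$ amplitudes whose indices agree with $z$. Each listed instruction maps every fiber to itself. Its action depends on $z$ only through whether $z$ satisfies its controls outside $Q$. Collect these answers in a pattern $\pi(z)\in\{0,1\}^g$. The product $W$ of the listed instructions then has the block form
\begin{equation}\label{eq:block}
(Wa)^z=A_{\pi(z)}\,a^z,\qquad\|A_\pi\|\le1 .
\end{equation}

For a given $\pi$, multiplying the at most $g$ small contractions with $p+O(\log n)$ bits of working precision takes $\poly(n)$ time. It yields a matrix $\tilde A_\pi$ whose real and imaginary parts are multiples of $2^{-p}$, each within $2^{-p}$ of the true value. These blocks define an operator $\tilde W$ with
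\begin{equation}\label{eq:eta}
\|\tilde W-W\|\le\eta:=2^{k+1-p}.
\end{equation}

When the window closes, $Q$ is padded to exactly $k$ qubits and the window is \emph{flushed}:
\begin{equation}\label{eq:flush}
b=\tilde Wa,\qquad a\gets\trunc(2^eb).
\end{equation}
The product $b$ is exact, and $e$ is the integer with $\frac12<2^e\|b\|\le1$. If $b=0$, then $a$ is reset to $|0\cdots0\rangle$. Since $\rho\le\frac14$, the bounds on $\|a\|$ are preserved. The flush is deterministic.

\subsection{Measurement Without Synchronization}

Flushing before every measurement would destroy the saving, so outcomes are drawn from a single fiber. When a window opens, one index $s$ is sampled with probability $|\hat a_s|^2$. At any later moment, let $z$ be the restriction of $s$ to the qubits outside the current $Q$. Qubit $j$ is measured as follows.

\begin{enumerate}
\item If $j\notin Q$, the outcome is $z_j$.
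\item If $j\in Q$, the fiber $v=A_{\pi(z)}a^z$ is computed, and the outcome is drawn from the Born distribution of qubit $j$ in $\hat v$.
\end{enumerate}

\begin{lemma}\label{lem:sample}
Suppose these rules are executed exactly. After any number of instructions of a window, the probability of having outcomes $o$ and label $z$ is $\|(W_o\hat a)^z\|^2$, where $W_o$ is the product listed so far on branch $o$.
\end{lemma}

\begin{proof}
Initially $Q=\emptyset$, and the claim is the definition of $s$. Enlarging $Q$ merges labels and concatenates their fibers, so probabilities and squared norms add in the same way. A gate with targets in $Q$ acts unitarily on each fiber. Measuring $j\notin Q$ keeps exactly the fibers whose bit $z_j$ equals the outcome. Measuring $j\in Q$ splits the probability of $(o,z)$ in the same ratio as the two projectors split the squared norm of the fiber.
\end{proof}

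Summing over $z$ shows that the outcomes follow the Born rule. The implementation uses $\tilde A_\pi$ in place of $A_\pi$, with an arbitrary outcome if the computed fiber is zero. Each random choice compares cumulative weights with a uniform $p$-bit fraction. A measurement therefore costs $\poly(n)$ time. The effect of these approximations is bounded in Sec.~\ref{sec:proof}.

\section{Methodology}

It remains to flush a window in less time than $k$ sweeps. One external result is needed. Let $H_\kappa$ be the matrix with entries $(-1)^{i\cdot\xi}$, for $i,\xi\in\{0,1\}^\kappa$.

\begin{fact}[Ye \cite{ye}, Theorem A.1, stated in Sec.~14.2]
For every $\varepsilon>0$ and $\kappa\ge1$, the matrix $H_\kappa$ is a product of integer matrices with $O_\varepsilon(2^\kappa\kappa^{1/2+\varepsilon})$ nonzero entries in total.
\end{fact}

The exponent was first obtained in Ref.~\cite{oai2}. Let $C(\kappa)$ be the least number of steps $u\gets\alpha u'+\beta u''$ in a straight-line program for $H_\kappa$ over $\F_3$. Reducing the factors modulo 3 gives
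\begin{equation}\label{eq:tau}
\tau:=1+\max_{\kappa\le k+1}\frac{C(\kappa)}{2^\kappa}=O\bigl((\log n)^{1/2+\varepsilon}\bigr).
\end{equation}

Only the existence of these programs is used. The ordinary butterfly shows that $C(\kappa)\le\kappa2^\kappa$. There are $2^{O(\kappa^22^\kappa)}$ programs of at most that length, and this number is $2^{o(n)}$ for $\kappa\le k+1$. The simulator finds the shortest correct ones by exhaustive search, once, in time $2^{o(n)}$.

\subsection{Dense Block Update Algorithm}

In this subsection $K=2^\kappa$ with $\kappa\le k+1$, so $K\le2n^{1/3}$.

\subsubsection{Table Lookup Rule}

\begin{lemma}\label{lem:table}
Let $B=O(n)$, and let $\lambda_0,\dots,\lambda_{B-1}$ be nonnegative $O(n)$-bit weights. After $O(2^g)$ preprocessing, the map $\beta\mapsto\sum_t\beta_t\lambda_t$ on $B$-bit strings can be evaluated in $O(1)$ time.
\end{lemma}

\begin{proof}
Cut $\beta$ into $O(1)$ pieces of at most $g$ bits, and tabulate the partial sum for every value of each piece. Each table entry is an earlier entry plus one weight. An evaluation adds $O(1)$ entries.
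\end{proof}

Taking powers of two as weights shows that any fixed rearrangement of $O(n)$ bits costs $O(1)$ time. This covers all address calculations below.

\subsubsection{Transposition Rule}

\begin{lemma}\label{lem:transpose}
Let $X_0,\dots,X_{K-1}$ be strings of $O(n)$ bits, each divided into $K$ fields $X_i[j]$ of a common width. After $2^g\poly(n)$ preprocessing, the strings defined by $Y_j[i]=X_i[j]$ can be computed in time $O(\tau K)$.
\end{lemma}

\begin{proof}
Perform the three steps
\begin{equation}\label{eq:shears}
\begin{aligned}
U_i[d]&=X_i[i\oplus d],\\
V_i[d]&=U_{i\oplus d}[d],\\
Y_j[i]&=V_j[i\oplus j].
\end{aligned}
\end{equation}
Substitution gives $Y_j[i]=U_i[i\oplus j]=X_i[j]$. The first and third steps rearrange bits within each string, so they cost $O(K)$ by Lemma~\ref{lem:table}.

For the middle step, fix one bit position in field $d$. Regard its values in $U_0,\dots,U_{K-1}$ as a vector $u\in\F_3^K$ with entries 0 and 1. Let $D_d$ be the diagonal matrix with entries $(-1)^{\kappa+\xi\cdot d}$. Then
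\begin{equation}
\begin{aligned}
(H_\kappa D_dH_\kappa u)_i&=(-1)^\kappa\sum_{i'}u_{i'}\sum_\xi(-1)^{\xi\cdot(i\oplus d\oplus i')}\\
&=(-2)^\kappa u_{i\oplus d}=u_{i\oplus d},
\end{aligned}
\end{equation}
because $-2=1$ in $\F_3$.

The two transforms do not depend on $d$, so all bit positions can be processed together. Store a string over $\F_3$ as masks $(u^+,u^-)$ marking its entries $+1$ and $-1$, and put $u^0=\neg(u^+\vee u^-)$. Addition is
\begin{equation}
(u+v)^\pm=(u^\pm\wedge v^0)\vee(u^0\wedge v^\pm)\vee(u^\mp\wedge v^\mp).
\end{equation}
Negating selected positions exchanges the two masks there. Each step of the program for $H_\kappa$ therefore costs $O(1)$. All the $D_d$ are applied together, with one precomputed sign mask for each $\xi$. The output entries are 0 or 1, and their $+$ masks are the strings $V_i$. The total time is $O(K+C(\kappa))$.
\end{proof}

\subsubsection{Block Update Rule}

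A fiber at full precision has $\Theta(Kn)$ bits, far too many to index a table. Its residues modulo a number of $O(n/K)$ bits have only $O(n)$ bits in total.

\begin{lemma}\label{lem:dense}
Let $n\le\Lambda=O(n)$, and let $A$ be a $K\times K$ integer matrix with entries of absolute value at most $2^\Lambda$. After $2^g\poly(n)$ preprocessing, $Ax$ can be computed exactly in time $O(\tau K)$, for any integer vector $x$ with entries obeying the same bound.
\end{lemma}

\begin{proof}
Put $\ell=\lceil3\Lambda/K\rceil$, $f=3\ell$ and $B=Kf$. Then $B=O(n)$ and $\ell\ge n^{2/3}$, so $B$ and the first $K$ primes are all at most $2^\ell$. For $0\le j<K$, let $\mu_j$ be the least power of the $(j+1)$th prime that is at least $2^\ell$. These moduli are pairwise coprime and below $2^{2\ell}$. Their product $\Gamma$ satisfies
\begin{equation}\label{eq:gamma}
2K\,2^{2\Lambda}<2^{3\Lambda}\le\Gamma<2^B.
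\end{equation}

Strings of $B$ bits are divided into $K$ fields of $f$ bits. A sum of at most $B$ residues modulo $\mu_j$ is below $2^\ell2^{2\ell}=2^f$, so it fits in one field. Hence no carry crosses a field boundary in the first two of the following three instances of Lemma~\ref{lem:table}.

\emph{Encode.} Give bit $t$ of $x_i\bmod\Gamma$ the weight
\begin{equation}
\sum_j(2^t\bmod\mu_j)\,2^{jf}.
\end{equation}
Field $j$ of the resulting string is congruent to $x_i$ modulo $\mu_j$. After a transposition, field $i$ of string $j$ has this property.

\emph{Multiply.} In string $j$, give bit $t$ of field $i$ the weight
\begin{equation}
\sum_{i'}(2^tA_{i'i}\bmod\mu_j)\,2^{i'f}.
\end{equation}
Field $i'$ of the result is congruent to $(Ax)_{i'}$ modulo $\mu_j$. After a second transposition, field $j$ of string $i$ is congruent to $(Ax)_i$ modulo $\mu_j$.

\emph{Decode.} Let $\chi_j$ be 1 modulo $\mu_j$ and 0 modulo the other moduli. Give bit $t$ of field $j$ the weight $2^t\chi_j\bmod\Gamma$. The result for string $i$ is congruent to $(Ax)_i$ modulo $\Gamma$. By Eq.~\eqref{eq:gamma}, $|(Ax)_i|<\Gamma/2$, so one division recovers it.

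There are $K+2$ weight systems, each computable in $\poly(n)$ time. A product uses $3K$ constant-time evaluations and two transpositions.
\end{proof}

\subsubsection{Algorithm Implementation}

Algorithm~\ref{alg:dense} collects these steps. The matrix enters only through the tables of the middle loop, so the time does not depend on how many gates were fused into it.

\begin{algorithm}[H]
\caption{Dense Block Update}
\label{alg:dense}
\begin{algorithmic}[1]
\Require Integer vector $x$ of length $K$; tables for $A$
\Ensure $y=Ax$
\For{$i\gets0$ \textbf{to} $K-1$}
\State $X_i\gets\textsc{Encode}(x_i\bmod\Gamma)$
\EndFor
\State $X\gets\textsc{Transpose}(X)$ \Comment{Lemma~\ref{lem:transpose}}
\For{$j\gets0$ \textbf{to} $K-1$}
\State $X_j\gets\textsc{Multiply}_j(X_j)$
\EndFor
\State $X\gets\textsc{Transpose}(X)$
\For{$i\gets0$ \textbf{to} $K-1$}
\State $y_i\gets\textsc{Decode}(X_i)$, reduced into $(-\Gamma/2,\Gamma/2]$
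\EndFor
\State \Return $y$
\end{algorithmic}
\end{algorithm}

\subsection{Controlled Gate Logic and the Flush}

The pattern $\pi(z)$ can be found in $O(1)$ time. Cut $z$ into at most five pieces of at most $g$ bits. For each value of each piece, tabulate the $g$-bit mask of instructions whose controls within that piece are satisfied. The pattern is the bitwise AND of the looked-up masks. These tables take $2^g\poly(n)$ time to build.

\begin{lemma}\label{lem:flush}
In both regimes, a flush and the sampling of $s$ take $O(\tau S)$ time and $O(S)$ words.
\end{lemma}

\begin{proof}[Proof in regime (a)]
Separate real and imaginary parts and scale by $2^p$. Each $\tilde A_\pi$ becomes an integer matrix of order $K=2^{k+1}$, and each fiber becomes an integer vector. All entries have absolute value at most $2^{p+1}$.

Prepare Lemma~\ref{lem:dense} for all $2^g$ patterns. This takes $2^{2g}\poly(n)=o(S)$ time and space. For each of the $N/2^k$ labels $z$, find $\pi(z)$ and run Algorithm~\ref{alg:dense} on the fiber. This computes $b$ exactly in time $O(\tau N)$.

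One further pass computes the $O(n)$-bit integer $2^{4p}\|b\|^2$, which determines $e$. Another shifts and truncates the entries. Sampling $s$ takes one pass for the total weight and one for the cumulative weights.
\end{proof}

\subsection{Packed Implementation}

In regime (b), a whole fiber fits in a table key and residues are unnecessary.

\begin{proof}[Proof of Lemma~\ref{lem:flush} in regime (b)]
Let $r$ be the largest integer such that $2^r$ amplitude records fit in $g$ bits. Then $2^r=\Theta(n/\log n)$ and $r\ge k$. Store the vector in $N/2^r=\Theta(S)$ \emph{cells} of $2^r$ records. At any time, $r$ \emph{inner} qubits select a record within a cell, and the remaining \emph{outer} qubits form the cell address. The current assignment of qubits to these positions is kept in a list.

Suppose $\kappa$ members of $Q$ are outer. There are $r-(k-\kappa)\ge\kappa$ inner qubits outside $Q$. Choose $\kappa$ of them, and rearrange the bits of every cell into $2^\kappa$ fields indexed by the chosen qubits. For each value of the outer qubits not in $Q$, apply Lemma~\ref{lem:transpose} to the corresponding $2^\kappa$ cells. This exchanges the two groups of $\kappa$ qubits in total time $O(\tau S)$. Every fiber now lies within one cell.

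The action of $\tilde W$ on a cell is determined by the cell's contents and by the $g$-bit pattern of satisfied outer controls. There are at most $2^{2g}$ such pairs, and the exact image for each can be computed in $\poly(n)$ time. First tabulate the squared norm of the image, which is an $O(n)$-bit integer after scaling by $2^{4p}$. One pass then gives $\|b\|^2$ and $e$. Next tabulate the image multiplied by $2^e$ and truncated. A second pass completes Eq.~\eqref{eq:flush}. The tables cost $2^{n/2}\poly(n)=o(S)$.

To sample $s$, scan the cells using a table of their weights, and finish within the selected cell in $\poly(n)$ time.
\end{proof}

The updates act on disjoint fibers or disjoint groups of cells, and the tables are read-only during a pass. They are therefore free of races, like the parallel loops of Ref.~\cite{quvi}, and only $O(1)$ passes over the vector occur per window. Algorithm~\ref{alg:main} gives the complete simulator.

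\begin{algorithm}[H]
\caption{Windowed Simulation}
\label{alg:main}
\begin{algorithmic}[1]
\State Find shortest programs for $H_\kappa$ over $\F_3$, $\kappa\le k+1$
\State $a\gets|0\cdots0\rangle$
\While{the controller has not stopped}
\State Sample $s$; empty the window; $Q\gets\emptyset$
\Repeat
\State Receive the next instruction
\If{it is a gate}
\State Append it; $Q\gets Q\cup T$
\Else
\State Draw and report the outcome
\State Append its projector
\EndIf
\Until{the window closes}
\State Flush by Eq.~\eqref{eq:flush}
\EndWhile
\State \Return $a$
\end{algorithmic}
\end{algorithm}

\section{Validation and Application Examples}

Validation here is by proof; no implementation or numerical experiment is reported. Two examples then illustrate the bounds for feed-forward and for sequential circuits.

\subsection{Proof of Theorem \ref{thm}}\label{sec:proof}

\emph{Time and memory.} There are $O(m/\log n)$ windows. Each costs $O(\tau S)$ by Lemma~\ref{lem:flush}, plus $\poly(n)$ for its instructions. Initialization costs $O(S)+2^{o(n)}$. The total is
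\begin{equation}\label{eq:total}
O(\tau Sm/\log n),
\end{equation}
and Eq.~\eqref{eq:tau} gives the stated time. Tables are discarded after each window, so memory remains $O(S)$. Lemma~\ref{lem:table} locates any amplitude in the final layout in $O(1)$ time.

\emph{Sampling error.} For $v\ne0$, the triangle inequality gives
\begin{equation}\label{eq:normalize}
\|\hat u-\hat v\|\le2\|u-v\|/\|v\|.
\end{equation}
This also holds for $u=0$ if $\hat u$ denotes any unit vector. Moreover, the Born probabilities of an outcome in two unit vectors differ by at most their Euclidean distance.

Fix a window with stored vector $a$. It has at most $2^g$ complete outcome strings $o$. Put $v_o=W_o\hat a$ and $P_o=\|v_o\|^2$, and let $\tilde P_o$ be the probability that the implementation produces $o$. Couple the implementation with the exact rules of Lemma~\ref{lem:sample} until they first disagree.

Using a $p$-bit fraction changes the probability of each index $s$ by at most $2^{-p}$. The initial choices therefore disagree with probability at most $N2^{-p}$. At a later measurement with exact fiber $v$, the computed fiber is within $\eta$ of $v$. By Eq.~\eqref{eq:normalize}, the outcomes disagree with conditional probability at most $2\eta/\|v\|+2^{-p}$.

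At a given position in the window there are at most $2^gN$ pairs of a partial outcome string and a label. By Lemma~\ref{lem:sample}, the exact process reaches each pair with probability $\|v\|^2/\|a\|^2$, and these probabilities sum to at most one. By Cauchy--Schwarz and $\|a\|\ge\frac14$, the first disagreement occurs at that position with probability at most
\begin{equation}
\frac{2\eta}{\|a\|^2}\sum\|v\|+2^{-p}\le8\eta\sqrt{2^gN}+2^{-p}.
\end{equation}
The total variation distance $\theta$ between $\tilde P$ and $P$ thus obeys
\begin{equation}\label{eq:theta}
\theta\le N2^{-p}+g\bigl(8\eta\sqrt{2^gN}+2^{-p}\bigr)\le2^{n+1-p}.
\end{equation}

\emph{Error of one window.} Let $b_o$ and $a_o$ be the exact product and the new stored vector in Eq.~\eqref{eq:flush} on branch $o$. If $b_o=0$, take $\hat b_o=a_o$. Equations~\eqref{eq:eta} and \eqref{eq:normalize} give $\|\sqrt{P_o}\,\hat b_o-v_o\|\le2\eta$. Equations~\eqref{eq:rho} and \eqref{eq:normalize} give $\|\hat a_o-\hat b_o\|\le4\rho$. Also $\sum_o(\tilde P_o^{1/2}-P_o^{1/2})^2\le2\theta$. The triangle inequality in the direct sum over $o$ now yields
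\begin{equation}\label{eq:delta}
\begin{aligned}
\Bigl(\sum_o\bigl\|\tilde P_o^{1/2}\hat a_o-v_o\bigr\|^2\Bigr)^{1/2}
&\le\sqrt{2\theta}+2^{g/2+1}\eta+4\rho\\
&\le3\cdot2^{(n-p)/2}+2^{3-q}.
\end{aligned}
\end{equation}
Call the last expression $\delta$.

\emph{Accumulated error.} The window boundaries and the stored vector are functions of the outcome history, and each window uses fresh randomness. Let $\Phi_j$ be the direct sum of the vectors $\tilde P(h)^{1/2}\hat a_h$ over the histories $h$ after $j$ windows. Finished branches are carried along unchanged.

The exact evolution through the next window sends a vector $v$ on branch $h$ to $\bigoplus_oW_{h,o}v$. This defines an isometry $\mathcal V_j$, because $\sum_oW_{h,o}^\dagger W_{h,o}=I$. Averaging the square of Eq.~\eqref{eq:delta} over $h$ gives $\|\Phi_{j+1}-\mathcal V_j\Phi_j\|\le\delta$. There are at most $m$ windows, so $\Delta\le m\delta$.

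Finally, $m\le2^{cn}$ in both regimes and $(n-p)/2=-2cn-n/2$. The first term of $\delta$ therefore contributes at most $\frac12\,2^{-cn}$ to $\Delta$. In regime (b), the second contributes at most $n^c\,2^{3-q}\le\frac12n^{-c}$. This proves both error bounds. \hfill$\square$

\subsection{Quantum Teleportation}

Consider a state teleported repeatedly through a large register \cite{bennett}, with an arbitrary rotation after each hop. One hop consists of a constant number of gates, two measurements and two conditional corrections. The corrections are unknown until the measurements have been answered, so the circuit cannot be fused in advance.

Algorithm~\ref{alg:main} answers each measurement from one fiber in $\poly(n)$ time and appends the corrections to the same window. A full window holds $\Omega(\log n)$ hops. The amortized cost per hop is $O(S/(\log n)^{1/2-\varepsilon})$, whatever the state of the rest of the register.

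\subsection{Sequential Circuits and Dense Gates}

Consider generic two-qubit gates on the pairs $(0,1),(1,2),\dots$, running back and forth along the register. Consecutive gates share a qubit, so the depth equals the number of gates and methods based on layers give no saving. Theorem~\ref{thm} applies unchanged. In particular, any circuit with $O(n)$ gates can be simulated to inverse-polynomial error in time $O(2^n(\log n)^{1/2+\varepsilon})$, compared with $\Theta(n2^n)$ for the per-element rule.

The flush uses only the block form \eqref{eq:block}. It therefore also applies an arbitrary dense gate on $\lfloor\frac13\log n\rfloor$ qubits, under any controls, in time $O(2^n(\log n)^{1/2+\varepsilon})$ with exponentially small error. Direct multiplication by the same matrix takes $\Theta(2^nn^{1/3})$ operations.

\section{Conclusion}

One sweep per gate is not a barrier for state-vector simulation on a word RAM. Every circuit in the instruction set of QuVI, including measurement and feed-forward, can be simulated faster by a factor $(\log n)^{1/2-\varepsilon}$ with the same order of memory. The gain holds both at full word precision and on top of word packing.

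The factor grows slowly and the hidden constants are large, so the result does not suggest a faster program at present register sizes. For wide layers of independent gates, the algebraic algorithms cited in the Introduction already save more. The advance is that no assumption is made about the circuit.

Two questions remain for future work. First, Eq.~\eqref{eq:total} holds for any transposition routine that costs $\tau$ per string, so a linear-time routine would raise the gain to $\log n$. Given the known lower bound for the Walsh--Hadamard transform \cite{oai2}, such a routine probably needs more than a better linear program for $H_\kappa$. The recent logarithmic gap between network coding and routing \cite{gap} may be relevant. Second, the present method relies on table lookup, and it is open whether arithmetic operations alone can achieve $o(2^n)$ per gate on every circuit.

\end{document}
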